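# Deterministic Non-monotone Submodular Maximization under Matroid and Knapsack Constraints with Nearly Linearly Many Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give deterministic algorithms for maximizing a non-negative submodular function under a matroid constraint and under a knapsack constraint. Both achieve the ratio $56/121-\varepsilon>0.4628-\varepsilon$ with $O_\varepsilon(n\log n)$ value queries, where $n$ is the size of the ground set. This improves both the ratios and the query bounds of Chen, Gao, Lin, Sun and Zhang, who obtained $0.385-\varepsilon$ with $O_\varepsilon(n^5)$ queries and $0.367-\varepsilon$ with $n^{O(\varepsilon^{-2})}$ queries. The optimal ratio for matroids, which lies between $0.4641$ and $0.4705$, was recently approached deterministically under both constraints, but with $n^{O_\varepsilon(1)}$ queries. Our ratio is within $0.008$ of the best possible for any randomized algorithm with polynomially many queries.

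## 1 Introduction

A function $f:2^{\mathcal N}\to\mathbb R$ is *submodular* if $f(S)+f(T)\ge f(S\cup T)+f(S\cap T)$ for all $S,T\subseteq\mathcal N$. Cut and coverage functions are the standard examples. We study the maximization of a non-negative, possibly non-monotone, submodular function given by a value oracle.

The best randomized algorithms optimize the multilinear extension and then round. Their ratio rose from $1/e$ [14] to $0.401$ [5], then to $4/9$ (Aggarwal and Lu [2]) and $2\sqrt3-3\approx0.4641$ (Aggarwal and Du [1]). With polynomially many queries no algorithm exceeds $0.47044$, even under a cardinality constraint [2]; see also [13]. Chen, Gao, Lin, Sun and Zhang [10] characterized the optimal ratio $\chi$ for matroids, which lies between these two numbers.

Deterministic algorithms are of two kinds. The combinatorial ones are fast but have low ratios. With nearly linearly many queries they reach $1/4-\varepsilon$ for a matroid [17] and for a knapsack [18], the latter improving on [19].

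The others derandomize continuous algorithms. Buchbinder and Feldman [6] introduced the *extended multilinear extension* (EME) for this purpose and obtained $1/e-\varepsilon$ for a matroid. Chen et al. [9] used it to get $0.385-\varepsilon$ for a matroid and $1/e-\varepsilon$ for a knapsack, and the matroid ratio was raised to $0.401$ in [11]. Finally, [10] attains $\chi-\varepsilon$ under both constraints. It uses a pseudorandom sample space of polynomial size, and the exponent of its query bound depends on the accuracy. This leaves the following question.

*Can a deterministic algorithm come close to the optimal ratio with nearly linearly many queries?*

**Our Contribution.** We consider $\max\{f(S):S\text{ feasible}\}$ under two constraints.

- **Matroid constraints.** The feasible sets are the independent sets of a matroid $\mathcal M$ of rank $r$, given by an independence oracle.
- **Knapsack constraints.** The feasible sets are those with $w(S)\le B$, for non-negative rational weights $w$ and a budget $B$.

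**Theorem 1.** *For every $\varepsilon>0$ there is a deterministic algorithm that, given a non-negative submodular $f$ and a matroid, returns an independent set $S$ with $f(S)\ge(56/121-\varepsilon)\mathrm{OPT}$. It uses $O_\varepsilon(n\log n)$ value queries and $O_\varepsilon(n\log n+r^2)$ independence queries.*

**Theorem 2.** *For every $\varepsilon>0$ there is a deterministic algorithm that, given a non-negative submodular $f$ and a knapsack constraint, returns a feasible set $S$ with $f(S)\ge(56/121-\varepsilon)\mathrm{OPT}$. It uses $O_\varepsilon(n\log n)$ value queries.*

| Constraint | Ratio | Value queries | Type | Reference |
|---|---|---|---|---|
| Matroid | $\chi-\varepsilon$ | $O_\varepsilon(n^5\log^2n)$ | Randomized | [10] |
| | $0.25-\varepsilon$ | $O_\varepsilon(n\log n)$ | Deterministic | [17] |
| | $0.385-\varepsilon$ | $O_\varepsilon(n^5)$ | Deterministic | [9] |
| | $0.401$ | $\mathrm{poly}(n)$ | Deterministic | [11] |
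| | $\chi-\varepsilon$ | $n^{O_\varepsilon(1)}$ | Deterministic | [10] |
| | $\mathbf{0.4628-\varepsilon}$ | $O_\varepsilon(n\log n)$ | Deterministic | **Theorem 1** |
| Knapsack | $0.25-\varepsilon$ | $O_\varepsilon(n)$ | Deterministic | [18] |
| | $0.367-\varepsilon$ | $n^{O(\varepsilon^{-2})}$ | Deterministic | [9] |
| | $\chi-\varepsilon$ | $n^{O_\varepsilon(1)}$ | Deterministic | [10] |
| | $\mathbf{0.4628-\varepsilon}$ | $O_\varepsilon(n\log n)$ | Deterministic | **Theorem 2** |

The gain over [10] is in the number of queries. We do not reach $\chi$, and our ratio is $0.0013$ below $2\sqrt3-3$. The constants hidden in $O_\varepsilon$ are iterated exponentials in $1/\varepsilon$.

Our algorithm groups elements into constantly many *cells* and includes each cell as a whole or not at all. The analysis rests on a comparison inequality (Theorem 9) in the style of [1, 2]. The map $x\mapsto x/(b+x)$, the order of the large coordinates, the normalization by a greedy vector and the averaging along a path all come from those papers. Their inequalities concern the multilinear extension and do not apply to cells that the optimum splits, so we prove one that does.

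A local search and a projected ascent then make the error terms of the inequality small. Both run on a *pool* of bounded total marginal value, which is why constantly many steps suffice. The part of the optimum outside the pool is matched by a variant of the Split procedure of [6]. Dense and sparse coordinates are also treated separately in [10].

**Organization.** Section 2 collects notation and standard facts. Section 3 proves Theorem 1 and develops the optimization procedure used for both constraints. Section 4 proves Theorem 2. Section 5 states what remains open.

## 2 Preliminary

Write $f(T\mid S)=f(S\cup T)-f(S)$, and $v(S)=\sum_{u\in S}v_u$ for a vector $v$. Let $O^*$ be an optimal set and $\mathrm{OPT}=f(O^*)$. We assume that $k=1/\varepsilon\ge10$ is an integer. Constants in $O(\cdot)$ are absolute. Real arithmetic is exact, and our algorithms use polynomially many operations.

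Delete the elements that are infeasible on their own. Under either constraint, a $1/7$-approximation can be found deterministically with $O(n\log n)$ queries [17, 19]. (If $f(\emptyset)=0$ is required, lower $f(\emptyset)$ to $0$, which preserves submodularity, and compare the result with $\emptyset$.) After scaling we have $1/7\le\mathrm{OPT}\le1$, so additive errors of $O(\varepsilon)$ are acceptable.

**Lemma 3.** *Let $f$ be submodular, and non-negative in (b)–(d).*

*(a) Order the ground set and let $\ell_u=f(u\mid\text{predecessors of }u)$ be the* greedy vector. *Then $f(S)\ge f(\emptyset)+\ell(S)$, with equality on prefixes. If $v\in[0,\theta]^{\mathcal N}$ is non-increasing along the order, then $\theta f(\emptyset)+\ell\cdot v=\int_0^\theta f(\{u:v_u>\tau\})\,d\tau$.*

*(b) If a random set $R$ contains each element with probability at most $p$, then $\mathbb Ef(R)\ge(1-p)f(\emptyset)$.*

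*(c) If $P_1,\dots,P_k$ are disjoint, then $\sum_j\big(f(S)-f(S\setminus P_j)\big)\le f(S)$.*

*(d) If also $T_1,\dots,T_k$ are disjoint, then $f((S\setminus P_j)\cup T_j)\ge(1-2/k)f(S)$ for some $j$.*

*Proof.* Part (a) is standard and (b) is from [7]. Part (c) follows by removing the sets one after another. For (d), the left side is at least $f(S\setminus(P_j\setminus T_j))+f(T_j\mid S)$. Sum over $j$, and use (c) and $\sum_jf(T_j\mid S)\ge f(\bigcup_jT_j\mid S)\ge-f(S)$. ∎

**Masses.** The *mass* of $u$ is $a_u=\max\{1/n,f(u\mid\emptyset)\}$. Thus $f(S)\le f(\emptyset)+a(S)$, and removing a set $T$ lowers $f$ by at most $a(T)$.

To *$K$-prune* a set $S$, scan it once and delete $u$ whenever $f(u\mid S-u)<-Ka_u$ for the current $S$. Each deletion raises $f(S)$ by at least $Ka_u$, so the deleted mass is at most $\max_{T\subseteq S}f(T)/K$. Afterwards every marginal of a survivor $u$ within $S$ is at least $-Ka_u$.

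**Extended Multilinear Extension.** We only need the EME of vectors whose support consists of disjoint sets, called cells. Given probabilities $\mathbf y=(y_C)$, let $R(\mathbf y)$ contain each cell $C$ independently with probability $y_C$, and put $F(\mathbf y)=\mathbb Ef(R(\mathbf y))$. With $j$ cells, evaluating $F$ takes $2^j$ queries. The derivative $\partial_CF(\mathbf y)=\mathbb Ef(C\mid R(\mathbf y)\setminus C)$ is non-increasing in $\mathbf y$, so $F$ is concave along non-negative directions. With $R=R(\mathbf y)\setminus C$, define
$$\mathrm{cut}_{C,\mathbf y}(S)=\mathbb E\big[f(C\cap S\mid R)+f(C\setminus S\mid R)-f(C\mid R)\big].$$
This is a non-negative submodular function of $S$. Splitting $C$ into $C\cap S$ and $C\setminus S$ raises $F$ by exactly $y_C(1-y_C)\,\mathrm{cut}_{C,\mathbf y}(S)$.

Write $y_u=y_C$ for $u\in C$. To *thin $\mathbf y$ to* a vector $\xi\ge0$, split the cells by the values of $\xi$ and lower each $y_u$ to $\min\{y_u,\xi_u\}$. This loses at most $\sum_ua_u(y_u-\xi_u)^+$.

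**Greedy with colors.** We are given disjoint sets $U$ and $\mathcal N'$, a vector $c\in\mathbb R^U$, a submodular $\varphi$ on $\mathcal N'$ with $\varphi(\emptyset)=0$, and an accuracy $\eta$. We build disjoint sets $Z_0\subseteq U$ and $Z_1,\dots,Z_m\subseteq\mathcal N'$.

The *gain* of $u\in U$ is $c_u$. The gain of $u\in\mathcal N'$ is $\max_j\varphi(u\mid Z_j)$, and $u$ joins a maximizing $Z_j$ if it is chosen. The total gain is therefore $c(Z_0)+\sum_j\varphi(Z_j)$. The *density* of an element is its gain divided by its weight, where all weights are $1$ in the matroid case. An unchosen element is *eligible* unless it would violate the matroid constraint, if there is one.

We evaluate lazily, in the spirit of [3]. Re-evaluate the element of largest stored density. Discard it if it is ineligible or its gain is below $\eta/n$. Choose it if its density is at least $1-\eta$ times the stored value, and otherwise store the new value. If the initial gains are at most $\beta$, this takes $O(\eta^{-1}n\log(\beta n/\eta))$ evaluations. It has the following property.

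> **(G)** Each chosen element has at least $1-\eta$ times the density of every eligible element of gain at least $\eta/n$. The process ends only when no such element is left.

Let $\bar g(u)$ be the positive part of the gain of $u$ with respect to the final sets. For $\bar g(u)>0$, the gain of $u$ is at least $\bar g(u)$ until $u$ is chosen.

## 3 Matroid Constraints

The algorithm first contracts a small greedy set so that independent sets have bounded mass. It then computes a list of EME vectors and rounds each of them.

> **Algorithm 1:** Main$(\mathcal M,f,\varepsilon)$
> 1. Compute $T_1,\dots,T_k$ by Lemma 7.
> 2. For each $j$, run Algorithm 3 on $f(\cdot\cup T_j)$ and $\mathcal M/T_j$.
> 3. Round each listed vector by Lemma 12 and add $T_j$.
> 4. Return the best set found.

Algorithm 3 sees the constraint only through the following interface, so Section 4 can reuse it.

**Definition 4.** A *prepared instance* consists of a non-negative submodular $f$ with masses at most $1$, an unknown target set $O$, a family $\mathcal F\ni\emptyset$, and a bound $A\ge1$ that depends only on $\varepsilon$. We require that $f(\emptyset)$, $a(O)$ and $a(Z)$ for $Z\in\mathcal F$ are at most $A$.

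We also require a routine Split. Its input is $U,\mathcal N',c,\varphi$ as above and a number $\beta\ge1$ with $|c_u|\le\beta a_u$, $\varphi(u)\le\beta a_u$ and $\varphi\ge-\beta$. Put $m=\lceil\beta A/\varepsilon\rceil$. With $O_{\varepsilon,\beta}(n\log n)$ evaluations of $\varphi$, Split returns disjoint sets $Z_0\subseteq U$ and $Z_1,\dots,Z_m\subseteq\mathcal N'$ whose union is in $\mathcal F$ and which satisfy
$$c(Z_0)+\sum_{j=1}^m\varphi(Z_j)\ge c(O\cap U)+\varphi(O_0)-O(\varepsilon)\qquad\text{for all }O_0\subseteq O\cap\mathcal N'.\tag{1}$$

**Theorem 5.** *On a prepared instance, Algorithm 3 makes $O_\varepsilon(1)$ calls to Split and $O_\varepsilon(n\log n)$ value queries. It lists $O_\varepsilon(1)$ pairs $(\mathbf y,\xi)$. In each pair, $\mathbf y$ has $O_\varepsilon(1)$ cells, $\xi$ is an explicit convex combination of $O_\varepsilon(1)$ sets of $\mathcal F$, and $y_u\le\xi_u$ for all $u$. Some pair has $F(\mathbf y)\ge\frac{56}{121}(1-\varepsilon)f(O)-O(\varepsilon)$.*

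### 3.1 Split Algorithm

**Lemma 6.** *For an input as in Definition 4, suppose that $Z=Z_0\cup\dots\cup Z_m$ has mass at most $A$ and that the total gain is at least $\bar g(O\cap(U\cup\mathcal N'))-O(\varepsilon)$. Then (1) holds.*

*Proof.* We have $\bar g(O\cap U)\ge c(O\cap U)$, and $\bar g(O\cap\mathcal N')\ge\varphi(O_0\mid Z_j)$ for each $j\ge1$. Moreover,
$$\sum_{j=1}^m\varphi(O_0\mid Z_j)\ge m\varphi(O_0)+\varphi(Z\setminus Z_0\mid O_0)-\sum_{j=1}^m\varphi(Z_j)\ge m\varphi(O_0)-3\beta A.$$
Divide by $m$. ∎

**Lemma 7.** *With $O_\varepsilon(n\log n)$ queries one can find disjoint sets $T_1,\dots,T_k$ with independent union such that the following holds. For each $j$, the function $f(\cdot\cup T_j)$ and the independent sets of $\mathcal M/T_j$ form a prepared instance with $A=2k+2$, for any independent target. For some $j$ there is a target $O$ with $f(O\cup T_j)\ge(1-2\varepsilon)\mathrm{OPT}$.*

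*Proof.* We first show that under a matroid constraint the greedy with colors satisfies
$$\text{total gain}\ge(1-\eta)\bar g(I)-\eta\qquad\text{for every independent }I.\tag{2}$$
Fix $\theta\ge\eta/n$. Let $Z^\theta$ be the set chosen before the first choice of gain below $(1-\eta)\theta$, or the whole output if there is no such choice. By (G), $Z^\theta$ spans every $u$ with $\bar g(u)\ge\theta$. So $I$ contains at most $|Z^\theta|$ such elements. Integrating over $\theta$ gives (2).

Run the greedy with $U=\emptyset$, $\varphi=f(\cdot\mid\emptyset)$, $k$ colors and $\eta=1/2$, and call the result $T_1,\dots,T_k$. The total gain is at most $k$, so $\bar g(I)\le2k+1$ for every independent $I$. Under $f(\cdot\cup T_j)$ we have $a_u\le\bar g(u)+1/n$, which gives the mass bound. Split is the greedy with $\eta=\varepsilon/(\beta A)$, and it satisfies (1) by (2) and Lemma 6.

By the exchange theorem of Greene and Magnanti [16], for bases $X,Y$ and a partition $X_1,\dots,X_k$ of $X$, there is a partition $Y_1,\dots,Y_k$ of $Y$ such that each $(Y\setminus Y_j)\cup X_j$ is a base. Extend $\bigcup_jT_j$ and $O^*$ to bases and apply this. We get disjoint sets $P_j$ with $(O^*\setminus P_j)\cup T_j$ independent. Lemma 3(d) finishes the proof. ∎

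### 3.2 A Comparison Inequality

Put
$$b=\tfrac78,\qquad s=\tfrac18,\qquad\Gamma=1+b+\tfrac1{4b}=\tfrac{121}{56}.$$
Fix $\delta$ with $1/\delta$ an integer, and call $\delta,2\delta,\dots,1$ the *rates*. A rate $x$ is *small* if $x\le s$ and *large* otherwise. For large $x$ let
$$p(x)=\frac x{b+x}\le x,\qquad q(x)=\max\{x,1-x\}.$$

A *configuration* consists of a set $V$ partitioned into cells $C$ with rates $x_C$, and of disjoint *blocks* $Z$ outside $V$ with weights $x_Z\le\gamma$. We write $x_u=x_C$ for $u\in C$. In $R(\mathbf y)$ and $F(\mathbf y)$, blocks are treated like cells.

**Contexts.** A *context* at time $t$ gives each small cell probability $tx_C$ and each block probability $tx_Z$. It gives each large cell a probability that depends only on its rate $x$. Order the large rates by non-increasing $q(x)$. We use the following contexts.

- $\mathbf y^\bot(t)$ gives all large cells probability $0$, and $\mathbf y^\top(t)$ gives them probability $1$.
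- For $q\in[0,1]$, $\mathbf y^q(t)$ gives $p(x)$ if $q(x)\ge q$, and $1$ otherwise. Thus $\mathbf y^0(t)$ gives $p(x)$ to all large cells.
- For a large rate $x$ and $\sigma\in[0,1]$, both $\mathbf y^-(t,x,\sigma)$ and $\mathbf y^+(t,x,\sigma)$ give $p(x')$ to each earlier rate $x'$. The first gives $\sigma p(x)$ to $x$ and $0$ to later rates. The second gives $1-\sigma(1-p(x))$ to $x$ and $1$ to later rates.

Let $\mathbf y^{\rm all}$ give probability $1$ to every cell of $V$ and $x_Z$ to every block. The configuration is *$K$-regular*, for $K\ge1$, if $\mathbb Ef(u\mid R(\mathbf y^{\rm all})-u)\ge-Ka_u$ for all $u\in V$.

**Weights.** Let $\omega(t)=9/7$ on $[2/9,1]$ and $\omega(t)=0$ before. Put $W(t)=\int_t^1\omega$, $\langle Y\rangle=\int_0^1\omega Y$, and
$$\kappa=bW,\qquad\lambda=\lambda_1(1-W)\ \text{ with }\lambda_1=\tfrac{67}{56},\qquad\psi=\kappa+(1+1/b)\lambda.$$
Then $\int W=\langle t\rangle=11/18$, $\int\kappa+\int\lambda=1$ and $\int\psi=1+1/b-11/18$. The function $\psi$ equals $b$ on $[0,2/9]$. After that it is linear with slope greater than $2$, and it stays below $3$.

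We define measures on contexts with $t\in[0,1]$.

- $\mu_0$ puts weight $\kappa\,dt$ on $\mathbf y^\bot(t)$, weight $\lambda\,dt$ on $\mathbf y^0(t)$, and weight $(\lambda/b)\,dt\,dq$ on $\mathbf y^q(t)$ for $q\in[0,1]$.
- For small $x$, $\mu_x=(1-tx)\mu_0$.
- For large $x$, $\mu_x$ puts weight $(1-p(x))\,\omega\,dt\,d\sigma$ on $\mathbf y^-(t,x,\sigma)$ and $p(x)\,\omega\,dt\,d\sigma$ on $\mathbf y^+(t,x,\sigma)$.

Each has total mass below $2$ and does not depend on how $V$ is partitioned. We need two one-dimensional estimates.

**Lemma 8.** *Let $Y$ be concave and non-negative on $[0,8]$. Let $\Delta=Y(1)-\langle Y\rangle$ and $\lambda_2=655/448$, and define $t^*$ by $\int_0^{t^*}(1-st)\psi\,dt=1$. Then*
$$\langle Y\rangle-4b^2\int_0^{1/6}Y\ge\lambda_2\Delta^+,\tag{3}$$
$$\int_0^{t^*}\psi Y+s\int_{t^*}^1\psi Y+\int_0^1\frac{s^2t\psi}{1-st}Y-\langle Y\rangle\le b\int_0^{1/6}Y.\tag{4}$$

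*Proof.* Concavity and $Y(8)\ge0$ imply that $\hat Y(t)=Y(t)/(1-st)$ is non-decreasing on $[0,1]$. Hence $\langle Y\rangle\ge\frac78\cdot6\int_0^{1/6}Y$, and the left side of (3) is non-negative.

The functional $(1+\lambda_2)\langle Y\rangle-4b^2\int_0^{1/6}Y-\lambda_2Y(1)$ vanishes on $Y=t$ and is positive on $Y=1$. Let $l$ be the affine function that agrees with $Y$ at $1/6$ and at $1$. Then $Y\le l$ on $[0,1/6]$ and $Y\ge l$ on $[1/6,1]$, so replacing $Y$ by $l$ does not increase the functional. Since $l(0)\ge Y(0)\ge0$, this proves (3).

The point $t^*$ exists and exceeds $2/9$, because $\frac78\int\psi>1>\frac29b$. The left side of (4) equals $\int h\hat Y$, where
$$h=(1-st)\big(\psi\mathbf 1_{t<t^*}+s\psi\mathbf 1_{t>t^*}-\omega\big)+s^2t\psi.$$
We have $\int_0^1h=s\left(\int\psi-1+\langle t\rangle\right)=s/b=1/7$.

We claim that $\int_0^th\ge1/7$ for all $t\ge1/6$.

- On $[1/6,2/9]$ this integral is at least $b(\frac16-\frac1{576})>\frac17$.
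- On $[2/9,t^*]$ it is at least $b(\frac29-\frac1{324})-\int(\omega-\psi)^+\ge0.1917-\frac14(\frac97-\frac78)^2>\frac17$.
- On $[t^*,1]$ we have $h=s\psi-(1-st)\omega<0$, so it decreases to $\frac17$.

Let $\pi=h-b(1-st)\mathbf 1_{t\le1/6}$. By the claim, $\int_t^1\pi\le0$ for $t\ge1/6$. The same holds for $t<1/6$, because $\pi\ge0$ there and $\int_0^1\pi=\frac17-b(\frac16-\frac1{576})<0$. Since $\hat Y$ is non-negative and non-decreasing, $\int\pi\hat Y\le0$. This is (4). ∎

**Theorem 9.** *For a $K$-regular configuration with $j$ cells and blocks, one can compute, with $O_j(n)$ queries, a vector $g\in\mathbb R^V$ with $|g_u|\le9Ka_u$ and the following property. Let $O_1\subseteq V$, and let $O_0$ be disjoint from $V$ and from the blocks. Assume that*

*(i) $f(O_0\mid V\cup\bigcup Z)\ge-\varepsilon$, and*

*(ii) $8\gamma f(S)\le\varepsilon$ for all $S\subseteq V\cup O_0$.*

*Put $\mathrm{gap}(\mathbf y)=\mathbb Ef(O_0\mid R(\mathbf y))-\sum_Zx_Z\partial_ZF(\mathbf y)$. Then*
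$$\begin{aligned}f(O_1\cup O_0)\le{}&\Gamma\max_{t\in\{11/18,\,1\}}F(\mathbf y^0(t))+g\cdot(\mathbf 1_{O_1}-x)\\&+\int\mathrm{gap}\,d\mu_0+\sum_C\int\mathrm{cut}_{C,\mathbf y}(O_1)\,d\mu_{x_C}+O(\varepsilon).\end{aligned}$$

*Proof.* In this proof $O=O_1\cup O_0$, $L$ is the union of the large cells, and $O_s=O\setminus L$.

**Step 1: normalization.** Order $V$ with $L$ first, by non-increasing $\Gamma p(x_u)-x_u$. The small elements follow, by non-increasing rate. Let $\ell$ be the greedy vector of $f$ on $V$, extended by zero, and put
$$\tilde f(S)=f(S)-f(\emptyset)-\ell(S)+2\varepsilon.$$
Then $\tilde f$ is submodular, $\tilde f\ge2\varepsilon$ on subsets of $V$, and $\tilde f(L)=2\varepsilon$. Let $\tilde F$ be its EME.

Let $S'$ be $S$ or $S\cup O_0$ for some $S\subseteq V$. Let $R$ contain each block with probability at most $8\gamma$. Lemma 3(b), (i) and (ii) give
$$\mathbb E\tilde f(S'\cup R)\ge\tilde f(S')-\varepsilon\ge0.\tag{5}$$

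For $t\in\{11/18,1\}$, let $y$ be the vector of probabilities of $\mathbf y^0(t)$ on $V$. On small elements, $\Gamma y-x=(\Gamma t-1)x\in[0,(\Gamma-1)s]$. The concave function $\Gamma p(x)-x$ equals $(\Gamma-1)s=65/448$ at $x=s$ and $16/105>65/448$ at $x=1$. It is at most $8\Gamma/15<\Gamma-1$. So $\Gamma y-x$ lies in $[0,\Gamma-1]$ and is non-increasing along the order. Lemma 3(a) yields
$$f(\emptyset)+\ell\cdot x\le\Gamma\,(f(\emptyset)+\ell\cdot y).$$
It therefore suffices to prove the theorem for $\tilde f$ and to add $\ell$ to $g$. The cuts and the gap are the same for $f$ and $\tilde f$.

Define
$$X(t)=\tilde F(\mathbf y^\bot(t)),\qquad Y_q(t)=\tilde F(\mathbf y^q(t)),\qquad H(t)=\tilde F(\mathbf y^\top(t)).$$
These functions are concave on $[0,8]$, and non-negative there by (5). Submodularity gives $H'\le Y_q'\le Y_0'$. As $H(0)=2\varepsilon\le Y_q(0)$, we get $H\le Y_q$. Put also
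$$D(\mathbf y)=\mathbb E\tilde f(O_s\mid R(\mathbf y)),\qquad H^*(t)=H(t)+D(\mathbf y^\top(t)).$$

**Step 2: three estimates with error terms.** For $u\in C$, let $d^{\mathbf y}_u$ be the expected marginal of $u$ under $\tilde f$ with respect to $R(\mathbf y)\setminus C$ and the predecessors of $u$ in $C$. By Lemma 3(a), $d^{\mathbf y}(C)=\partial_C\tilde F(\mathbf y)$ and $d^{\mathbf y}(C\setminus O)\le\mathbb E\tilde f(C\setminus O\mid R(\mathbf y)\setminus C)$. Hence
$$\mathbb E\tilde f(O\cap C\mid R(\mathbf y)\setminus C)\le x_C\partial_C\tilde F(\mathbf y)+\Big[\sum_{u\in C}d^{\mathbf y}_u(\mathbf 1_O-x)_u+\mathrm{cut}_{C,\mathbf y}(O)\Big].\tag{6}$$
By definition,
$$\mathbb E\tilde f(O_0\mid R(\mathbf y))=\sum_Zx_Z\partial_Z\tilde F(\mathbf y)+\big[\mathrm{gap}(\mathbf y)\big].\tag{7}$$
Let $e^t$ be the expected greedy vector of $\tilde f(\cdot\cup R(\mathbf y^\top(t)))$ on the small elements, and let it be zero on $L$. Lemma 3(a) and (i) give $H^*(t)\ge H(t)+e^t(O_1)-\varepsilon$. Lemma 3(a) and (5) give $e^t\cdot x\ge-sH(t)$. So
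$$-H^*(t)\le-(1-s)H(t)+\varepsilon+\big[-e^t\cdot(\mathbf 1_{O_1}-x)\big].\tag{8}$$
We write $\lesssim$ for an inequality that omits the bracketed terms and $O(\varepsilon)$. We collect the omitted terms at the end.

Let $\mathbf y$ be $\mathbf y^\bot(t)$ or $\mathbf y^q(t)$, and let $Y$ be $X$ or $Y_q$ accordingly. A small cell $C$ is absent from $R(\mathbf y)$ with probability $1-tx_C$. Subadditivity of marginals, (6) and (7) give
$$D(\mathbf y)\lesssim Y'(t)-t\sum_{C\text{ small}}x_C^2\partial_C\tilde F(\mathbf y)\le Y'(t)+\frac{s^2t}{1-st}H(t).\tag{9}$$
For the second inequality, first use $\partial_C\tilde F(\mathbf y)\ge\partial_C\tilde F(\mathbf y^\top(t))$. Then move from $\mathbf y^\top(t)$ by adding $(1-st)x_C^2/s^2$ to each small cell. The endpoint is a probability vector, $\tilde F\ge0$ there by (5), and $\tilde F$ is concave along the move.

**Step 3: the large cells.** Let $R_t=R(\mathbf y^\bot(t))$, and put
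$$I(t)=\mathbb E\tilde f(R_t\cup(O\cap L)),\qquad I^*(t)=\mathbb E\tilde f(R_t\cup O),$$
$$P(t)=\Gamma Y_0(t)-bX(t)-\frac1b\int_{1/2}^1(2q-1)Y_q(t)\,dq.$$
We claim that
$$I\lesssim P,\qquad I^*\lesssim P+D(\mathbf y^0)+\frac1b\int_0^1\big(D(\mathbf y^q)-D(\mathbf y^\top)\big)\,dq.\tag{10}$$

Fix $t$, start from $R_t\cup(O\cap L)$, and process the large rates in order. While rate $x$ is processed, a parameter $\sigma$ runs from $0$ to $1$. With $p=p(x)$, each cell $C$ of that rate independently contributes $O\cap C$, $C$ or $\emptyset$, with probabilities $1-\sigma$, $\sigma p$ and $\sigma(1-p)$. The resulting set $S$ can be coupled to lie between $R^-=R(\mathbf y^-(t,x,\sigma))$ and $R^+=R(\mathbf y^+(t,x,\sigma))$.

The rate at which $\mathbb E\tilde f(S)$ decreases is
$$\sum_C\mathbb E\Big[(1-p)\tilde f(O\cap C\mid S\setminus C)-p\,\tilde f\big(C\setminus O\mid(S\setminus C)\cup(O\cap C)\big)\Big].$$
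By submodularity this is at most
$$\sum_C\mathbb E\Big[(1-p)\tilde f(O\cap C\mid R^-\setminus C)+p\,\tilde f(O\cap C\mid R^+\setminus C)-p\,\tilde f(C\mid R^+\setminus C)\Big].$$
Let $Y^\pm=\tilde F(\mathbf y^\pm)$, and let a dot denote $d/d\sigma$. Then $\dot Y^-=p\sum_C\partial_C\tilde F(\mathbf y^-)$ and $\dot Y^+=-(1-p)\sum_C\partial_C\tilde F(\mathbf y^+)$. By (6) and $p/(1-p)=x/b$, the rate of decrease is
$$\lesssim b\,\dot Y^-+\frac{x(1-x)}b\,\dot Y^+.$$
Over the whole process, $Y^-$ moves from $X$ to $Y_0$, and $\mathbb E\tilde f(S)$ ends at $Y_0$. Since $x(1-x)=\int_{q(x)}^1(2q-1)\,dq$, the second term integrates to $\frac1b\int_{1/2}^1(2q-1)(Y_0-Y_q)\,dq$. This proves $I\lesssim P$.

For $I^*$, run the same process with $O_s$ added to $S$, so that $R^-\subseteq S\subseteq R^+\cup O_s$. The same bound holds with the last term replaced by $-p\,\tilde f(C\mid(R^+\cup O_s)\setminus C)$. This adds $\frac xb\frac d{d\sigma}D(\mathbf y^+)$ to the rate of decrease. The derivative is non-negative, so we may replace $x$ by $q(x)$. The added term then integrates to the integral in (10). The process now ends at $Y_0+D(\mathbf y^0)$, which proves (10).

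**Step 4: averaging over time.** By submodularity,
$$\tilde f(O)\le I^*(t)+H^*(0)-H^*(t),\qquad I^*(t)\le I(t)+D(\mathbf y^\bot(t)),$$
and $I-H$ is non-decreasing in $t$. The weight $\omega-\lambda$ is non-negative and has the same integral as $\kappa$. Their difference $\kappa-(\omega-\lambda)$ is positive before $2/9$ and negative afterwards. Hence $\int\kappa(I-H)\le\int(\omega-\lambda)(I-H)$.

Average the bound on $\tilde f(O)$ with weight $\kappa+\lambda$. On the $\kappa$ part, use the two inequalities just derived and then $I\lesssim P$. On the $\lambda$ part, use the bound on $I^*$ in (10). Applying (9) gives
$$\tilde f(O)\lesssim\langle P\rangle+\int\kappa X'+\int\lambda\Big(Y_0'+\frac1b\int_0^1Y_q'\,dq\Big)+\mathcal E,\tag{11}$$
where
$$\mathcal E=H^*(0)-\int\psi H^*+\int\Big(\psi-\omega+\frac{s^2t\psi}{1-st}\Big)H.$$

Lemma 3(b), applied to the small cells, and (5) give $H^*(t)\ge(1-st)(H^*(0)-\varepsilon)$. Use this for $t<t^*$, which cancels $H^*(0)$, and use (8) for $t>t^*$. What remains is the left side of (4) for $Y=H$. Since $H\le Y_q$,
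$$\mathcal E\lesssim b\int_0^{1/6}H\le\frac1b\int_{1/2}^1(2q-1)\Big(4b^2\int_0^{1/6}Y_q\Big)dq.$$

Let $\Delta_q=Y_q(1)-\langle Y_q\rangle=\int(1-W)Y_q'$. Then $\Delta_q\le\Delta_0$, with equality for $q\le1/2$. Also $\int\kappa X'=b\langle X\rangle-bX(0)\le b\langle X\rangle$. Substituting in (11) and using (3),
$$\begin{aligned}\tilde f(O)&\lesssim\Gamma\langle Y_0\rangle+\lambda_1\Big(1+\frac1{2b}\Big)\Delta_0+\frac1b\int_{1/2}^1\big(\lambda_1\Delta_q-(2q-1)\lambda_2\Delta_q^+\big)\,dq\\&\le\Gamma\langle Y_0\rangle+\Big(\lambda_1\Big(1+\frac1{2b}\Big)+\frac{\lambda_1^2}{4b\lambda_2}\Big)\Delta_0^+.\end{aligned}$$
The last coefficient is $\frac{737}{392}+\frac{8978}{32095}<2.16<\Gamma$. So $\tilde f(O)\lesssim\Gamma\max\{\langle Y_0\rangle,Y_0(1)\}$, and $\langle Y_0\rangle\le Y_0(11/18)$ by concavity.

**Step 5: the omitted terms.** We used (6) with weight $\mu_{x_C}$, (7) with weight $\mu_0$, and (8) with weight $\psi$ on $[t^*,1]$. The theorem therefore holds with
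$$g_u=\ell_u+\int d^{\mathbf y}_u\,d\mu_{x_u}-\int_{t^*}^1\psi(t)\,e^t_u\,dt.$$
By $K$-regularity, $|\ell_u|\le Ka_u$ and $|d^{\mathbf y}_u|,|e^t_u|\le(K+1)a_u$. Each $g_u$ is a linear combination of $O_j(1)$ values of $f$, with coefficients that do not depend on $O$. ∎

### 3.3 Discrete Local Search

Fix a prepared instance, a pool $U$ and a vector $z\in[0,1]^U$. Let $A'=\lceil a(U)\rceil+1$ and $\|v\|^2=\sum_{u\in U}a_uv_u^2$. Choose the following parameters in order:
$$M=A'+5A,\quad\Lambda=\frac{A'}\varepsilon,\quad\beta=5M+2\Lambda,\quad m=\Big\lceil\frac{\beta A}\varepsilon\Big\rceil,\quad\zeta=\frac\varepsilon{mM},\quad\gamma=\frac\varepsilon{20Mm^2+\Lambda A'},$$
$$\Phi_{\max}=\Lambda A'+\frac{5M}\zeta,\quad K=\frac1\zeta\Big(\frac{\Phi_{\max}}\varepsilon+\frac5\zeta\Big),\quad\frac1\delta=\Big\lceil\frac{KA'}\varepsilon\Big\rceil,\quad\theta=\varepsilon\zeta\delta^3.$$
Define a measure and a potential by
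$$\nu=\frac{\mathbf 1_{t\ge\zeta}}t\,\mu_0+\zeta\delta\sum_{\text{rates }x}\mu_x+\zeta\cdot(\text{unit mass at }\mathbf y^{\rm all}),\qquad\Phi=\int F\,d\nu-\Lambda\|\xi-z\|^2.$$
Here $\mathbf y^{\rm all}$ has time $t=1$. The measure $\nu$ has total mass at most $5/\zeta$, and $\int t\,d\nu\le5$. The vector $\xi$ is a convex combination of sets of $\mathcal F$, and it equals $x_Z$ on each block $Z$.

> **Algorithm 2:** LocalSearch$(U,z)$
> 1. Let $V=U$, and let $x_u$ be the least rate that is at least $z_u$. Form one cell for each rate. Start with no blocks and $\xi=0$.
> 2. *Prune.* Scan $V$, and delete $u$ whenever $\mathbb Ef(u\mid R(\mathbf y^{\rm all})-u)<-Ka_u$.
> 3. *Refine.* For each cell, find a split whose increase of $\Phi$ is at least $1/3$ of the largest possible. If some increase is at least $\theta/(\text{number of cells})$, make that split and go to line 2.
> 4. *Move.* Call Split with $c_u=2\Lambda a_u(z_u-\xi_u)$, with $\varphi(S)=\int t\,\mathbb Ef(S\mid R(\mathbf y))\,d\nu$, and with $\mathcal N'$ the elements outside $U$ and the blocks. Multiply $\xi$ and all block weights by $1-\gamma$. Add $Z_1,\dots,Z_m$ as blocks of weight $\gamma$, and add $\gamma\mathbf 1_{Z_0\cup\dots\cup Z_m}$ to $\xi$.
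> 5. If the move raised $\Phi$ by at least $\varepsilon\gamma$, go to line 2. Otherwise undo it and stop.

The increase of $\Phi$ in line 3 is a non-negative submodular function of the set split off. So the deterministic double greedy [8] implements line 3 with linearly many evaluations.

**Lemma 10.** *Algorithm 2 stops after $O_{\varepsilon,A'}(1)$ iterations and $O_{\varepsilon,A'}(n\log n)$ value queries. The final configuration is $K$-regular, and $a(U\setminus V)\le\varepsilon$. For $O_1=O\cap V$, and every $O_0\subseteq O$ that avoids $U$ and the blocks,*
$$\sum_C\int\mathrm{cut}_{C,\mathbf y}(O_1)\,d\mu_{x_C}=O(\varepsilon),\tag{12}$$
$$\int\mathrm{gap}\,d\mu_0\le-c\cdot(\mathbf 1_{O\cap U}-z)-2\Lambda\|z-\xi\|^2+O(\varepsilon).\tag{13}$$

*Proof.* At all times $\sum_Zx_Z\le m$ and $\sum_Zx_Za(Z)\le A$. So $M$ bounds the expected value of $f$ in each context, even after $O$ and two blocks are added. In particular, the input of Split is valid, and $\Phi$ stays in an interval of length $\Phi_{\max}$.

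Deleting $u$ lowers each value of $F$ by at most $a_u$ and raises $F(\mathbf y^{\rm all})$ by at least $Ka_u$. It thus raises $\Phi$ by at least $(\zeta K-5/\zeta)a_u=\Phi_{\max}a_u/\varepsilon$. No step that is kept lowers $\Phi$, so $a(U\setminus V)\le\varepsilon$. Deletions only raise the other marginals, so one scan ensures $K$-regularity.

There are at most $\Phi_{\max}/(\varepsilon\gamma)$ successful moves. A split made when there are $j$ cells gains at least $\theta/j$, where empty cells are counted too. The harmonic series diverges, so the number of splits is bounded. Every integral in the algorithm is then a linear combination of $O_{\varepsilon,A'}(1)$ values of $f$, which gives the query bound.

For (12), the failure of line 3 gives
$$\sum_C\int y_C(1-y_C)\,\mathrm{cut}_{C,\mathbf y}(O_1)\,d\nu\le3\theta.$$
Since $\mu_x\le\nu/(\zeta\delta)$, the contexts with $y_C\in[\delta^2,1-\delta^2]$ contribute at most $6\theta/(\zeta\delta^3)=6\varepsilon$. The remaining contexts have $\mu_{x_C}$-mass $O(\delta)$, because $y_C$ is $tx$, $\sigma p$ or $1-\sigma(1-p)$. Regularity gives $\mathrm{cut}_{C,\mathbf y}\le2Ka(C)$, so they contribute $O(\delta KA')=O(\varepsilon)$.

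For (13), consider the undone move. It changes the block probabilities by at most $2\gamma mt$ in total, and the second derivatives of $F$ in these coordinates are at most $2M$ in absolute value. So the change of $\Phi$ differs from
$$\gamma\Big(\sum_j\varphi(Z_j)+c(Z_0)-c\cdot\xi-\int t\sum_Zx_Z\partial_ZF\,d\nu\Big)$$
by at most $\gamma^2(20Mm^2+\Lambda A')=\varepsilon\gamma$. The expression in parentheses is therefore at most $2\varepsilon$. By (1),
$$\int t\,\mathrm{gap}\,d\nu+c\cdot(\mathbf 1_{O\cap U}-\xi)\le O(\varepsilon).$$
Since $|\mathrm{gap}|\le2mM$, the integral differs from $\int\mathrm{gap}\,d\mu_0$ by $O(\zeta mM)=O(\varepsilon)$. Finally, $c\cdot(z-\xi)=2\Lambda\|z-\xi\|^2$. ∎

### 3.4 Growing the Pool

The next lemma provides hypothesis (i) of Theorem 9. It applies multiplicative weights to greedy vectors, as is done for sparse submodular minimization in [15].

**Lemma 11.** *Given a set $X$, one can compute with $O_{\varepsilon,a(X)}(n\log n)$ queries a set $\mathrm{cl}(X)\supseteq X$ of mass $O_{\varepsilon,a(X)}(1)$ with the following property. Deleting mass at most $\varepsilon$ from $O\setminus\mathrm{cl}(X)$ leaves a set $O_0$ with $f(O_0\mid X)\ge-\varepsilon$.*

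*Proof.* Put $\varepsilon'=\varepsilon/(4A)$, $K_0=(f(X)+A)/\varepsilon$, $\eta=\varepsilon'/K_0^2$ and $J=\lceil\ln n/(\eta\varepsilon')\rceil$. Start with $p_u=1/n$ for $u\notin X$.

In each of $J$ rounds, compute the greedy vector $\ell$ of $f(\cdot\cup X)$ in order of non-increasing $p$. Let $\hat\ell_u=\max\{\ell_u,-K_0a_u\}$ and $\rho_u=\hat\ell_u/a_u+\varepsilon'$. Replace $p_u$ by $\min\{1,p_u(1-\eta\rho_u)\}$. Let $\mathrm{cl}(X)$ consist of $X$ and the elements that have $p_u\ge1/2$ in at least $\varepsilon'J/K_0$ rounds.

By Lemma 3(a), $p\cdot\hat\ell\ge-f(X)$. So a round replaces $a\cdot p$ by at most $(1-\eta\varepsilon')\,a\cdot p+\eta f(X)$. Hence $a\cdot p\le\max\{1,f(X)/\varepsilon'\}$ throughout, which bounds the mass of $\mathrm{cl}(X)$.

We have $|\rho_u|\le K_0$, and the cap applies only when $p_u\ge1/2$. So a round raises $\ln p_u$ by at least $-\eta\rho_u-\eta^2K_0^2-\eta K_0\mathbf 1_{p_u\ge1/2}$. The total increase is at most $\ln n$. For $u\notin\mathrm{cl}(X)$, the average of $\hat\ell_u$ over the rounds is therefore at least $-4\varepsilon'a_u$.

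Let $O_0$ be obtained by $K_0$-pruning $O\setminus\mathrm{cl}(X)$ under $f(\cdot\cup X)$. The deleted mass is at most $\varepsilon$. In every round, and for $u\in O_0$, both $\ell_u$ and $-K_0a_u$ are at most the marginal of $u$ with respect to $X$ and its predecessors in $O_0$. So $\hat\ell(O_0)\le f(O_0\mid X)$. Averaging over the rounds gives $f(O_0\mid X)\ge-4\varepsilon'A=-\varepsilon$. ∎

> **Algorithm 3:** Optimize$(f,\text{Split},\varepsilon)$
>
> Let $U_1=\emptyset$. For each phase $i=1,\dots,k$:
> 1. Let $U=U_i$ and take the parameters of Section 3.3. Put $G=9K+2\Lambda$, $J=\lceil(GA'/\varepsilon)^2\rceil$ and $z=0$.
> 2. Repeat $J$ times:
>    - Run LocalSearch$(U,z)$.
>    - For $t\in\{11/18,1\}$, thin $\mathbf y^0(t)$ to $\xi$ and list it together with $\xi$.
>    - Compute $g$ from Theorem 9, and set it to zero on $U\setminus V$. Let $v=g-c$.
>    - Replace each $z_u$ by the point of $[0,1]$ nearest to $z_u+v_u/(a_uG\sqrt J)$.
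> 3. Let $X_i$ be the union of $U_i$ and all blocks kept in this phase. Put $U_{i+1}=\mathrm{cl}(X_i)$.

*Proof of Theorem 5.* By induction, Lemmas 10 and 11 bound every $a(U_i)$ by a function of $\varepsilon$. The bounds on queries, calls, cells and sets follow.

The sets $U_{i+1}\setminus U_i$ are disjoint. By Lemma 3(c), some phase $i$ satisfies
$$f\big((O\cap U_i)\cup(O\setminus U_{i+1})\big)\ge(1-\varepsilon)f(O).$$
Fix this phase, let $o=\mathbf 1_{O\cap U}$, and take $O_0\subseteq O\setminus U_{i+1}$ from Lemma 11. In every round of the phase, $O_0$ avoids the pool and the blocks. Hypothesis (i) holds because $X_i$ contains both, and (ii) holds because $8\gamma M\le\varepsilon$. With $O_1=O\cap V$ we have $f(O_1\cup O_0)\ge(1-\varepsilon)f(O)-2\varepsilon$.

Combine Theorem 9 with (12) and (13). Replacing $x$ by $z$ in the linear term costs at most $9K\delta A'=O(\varepsilon)$. So in every round
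$$(1-\varepsilon)f(O)\le\Gamma\max_tF(\mathbf y^0(t))-2\Lambda\|z-\xi\|^2+v\cdot(o-z)+O(\varepsilon).$$
The probabilities of $\mathbf y^0(t)$ are at most $z+\delta$ on $V$ and at most $\xi$ on the blocks. Thinning therefore loses at most $\delta A'+\sqrt{A'}\,\|z-\xi\|$. Moreover,
$$\Gamma\sqrt{A'}\,\|z-\xi\|\le2\Lambda\|z-\xi\|^2+\varepsilon.$$
Hence the better vector $\mathbf y$ listed in the round satisfies
$$(1-\varepsilon)f(O)\le\Gamma F(\mathbf y)+v\cdot(o-z)+O(\varepsilon).$$

It remains to apply the usual analysis of projected ascent [21]. Since $|v_u|\le Ga_u$, an update lowers $\|z-o\|^2$ by at least $2\,v\cdot(o-z)/(G\sqrt J)-A'/J$. Initially $\|z-o\|^2\le A'$. So some round has $v\cdot(o-z)\le GA'/\sqrt J\le\varepsilon$. ∎

### 3.5 Rounding

The rounding procedure of [6] uses quadratically many value queries. We derandomize swap rounding [4] instead. To keep the sample space small, we recolor the two elements involved after each swap.

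**Lemma 12.** *Given a pair $(\mathbf y,\xi)$ from Theorem 5 for a matroid, one can find an independent set of value at least $F(\mathbf y)-2\varepsilon$. This takes $O_\varepsilon(n)$ value queries and $O_\varepsilon(n+r^2)$ independence queries.*

*Proof.* Let $\xi$ combine $j$ sets, so the support of $\mathbf y$ has mass at most $jA$. First $K_1$-prune this support with $K_1=(j+1)A/\varepsilon$, and set $y_u=0$ on the deleted elements. This loses at most $\varepsilon$. All marginals within the remaining support are now at most $K_1a_u$ in absolute value.

Extend the $j$ sets to bases, which only increases $\xi$. Write $y_u=\rho_u\xi_u$ with $\rho_u\in[0,1]$, taking $\rho_u=0$ if $y_u=0$. The factors $\rho_u$ stay fixed from now on.

Take $m'\ge(j^2K_1A/\varepsilon)^2$ colors, with at least one for each cell, and give different cells different colors. Let $\tau_1,\dots,\tau_{m'}$ be independent and uniform in $[0,1]$. Let $R$ contain $u$ if $\tau_{\mathrm{color}(u)}<\rho_u\xi_u$. Initially $\mathbb Ef(R)=F(\mathbf y)$. We use two operations.

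- *Detaching* $u$ gives it a threshold of its own. This does not lower $\mathbb Ef(R)$. Indeed, the indicator of $u\in R$ is non-increasing in the old threshold, while $f(u\mid R-u)$ is non-decreasing in it.
- *Reattaching* $u$ to color $i$ changes $\mathbb Ef(R)$ by $\mathbb E[(\mathbf 1_{\tau_i<y_u}-y_u)f(u\mid R-u)]$, where $y_u=\rho_u\xi_u$. The average of the first factor over $i$ has standard deviation at most $1/\sqrt{m'}$. So the best color loses at most $K_1a_u/\sqrt{m'}$.

Merge the bases two at a time. While the current bases $B_1$ and $B_2$ differ, use $O(r)$ independence queries to find $u\in B_1\setminus B_2$ and $v\in B_2\setminus B_1$ such that $B_1-u+v$ and $B_2-v+u$ are both bases. Detach $u$ and $v$. The two possible replacements move $\xi$ in opposite directions along $\mathbf e_u-\mathbf e_v$. Along this line $\mathbb Ef(R)$ is convex, so one of them does not lower it. Make that replacement, and reattach $u$ and $v$ to their best colors.

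Each element takes part in at most one swap per merge, so the total loss is at most $j\cdot K_1\cdot jA/\sqrt{m'}\le\varepsilon$. The numbers $\rho_u\xi_u$ take $O_\varepsilon(1)$ values, so $R$ has $O_\varepsilon(1)$ outcomes at all times. At the end, every outcome is a subset of a single base. Return the best outcome. ∎

### 3.6 Proof of the Main Result

*Proof of Theorem 1.* For the index $j$ of Lemma 7, Theorem 5 and Lemma 12 give an independent set $S$ of $\mathcal M/T_j$ with
$$f(S\cup T_j)\ge\tfrac{56}{121}(1-\varepsilon)(1-2\varepsilon)\mathrm{OPT}-O(\varepsilon).$$
Since $\mathrm{OPT}\ge1/7$, rescaling $\varepsilon$ gives the ratio. Algorithm 1 makes $O_\varepsilon(1)$ greedy runs and $O_\varepsilon(1)$ roundings. The query bounds follow from Lemma 7, Theorem 5 and Lemma 12. ∎

## 4 Knapsack Constraints

Enumerating the large elements of $O^*$, as in [9], would cost $n^{\mathrm{poly}(1/\varepsilon)}$ queries. Following an idea of Ene and Nguyen [12], we enumerate approximate *gains* instead. Thus Split returns $O_\varepsilon(1)$ alternatives, and the algorithm follows all of them.

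We may assume that all weights are positive. To arrange this, scale the data to integers, and replace $w(u)$ by $(n+1)w(u)+1$ and $B$ by $(n+1)B+n$. The feasible sets do not change.

### 4.1 Enumerate Greedy Prefixes

Call the $k$ heaviest elements of $O^*$ *heavy*, and let $B'$ be the total weight of its other elements.

**Lemma 13.** *With $O_\varepsilon(n\log n)$ queries one can list $O_\varepsilon(1)$ pairs $T^-\subseteq T^+$. For one of them there is a set $O\subseteq O^*\setminus T^+$ with the following properties, where masses refer to $f(\cdot\cup T^+)$.*

1. *$w(O)+w(T^-)\le B$ and $f(O\cup T^+)\ge\mathrm{OPT}-3\varepsilon$.*
2. *$f(S\cup T^-)\ge f(S\cup T^+)-\varepsilon$ for all $S\subseteq\mathcal N\setminus T^+$.*
3. *Every set of weight at most $B'$ has mass at most $6k^2$.*
4. *Every heavy element of $O$ has mass greater than $\varepsilon^2$.*

*Proof.* Run the greedy with $U=\emptyset$, $\varphi=f(\cdot\mid\emptyset)$, $k$ colors and $\eta=1/2$, ignoring the budget. Let $i_h$ be the length of the shortest prefix of total gain at least $h\varepsilon$. For each color $j$ and each $h\le k^2$ for which $i_h$ exists, list the following pair. The set $T^-$ is color $j$ of the first $i_h$ choices. The set $T^+$ is color $j$ of the first $i_{h+1}-1$ choices, or of all choices if $i_{h+1}$ does not exist. Skip $h$ if $i_{h+1}=i_h$. The elements of $T^+\setminus T^-$ have total gain below $\varepsilon$, which gives property 2.

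Let $i^*$ be the length of the longest prefix of weight at most $B'/k$. This prefix is feasible, so its total gain is at most $k$. Take the largest $h$ with $i_h\le i^*$. Then $w(T^-)\le B'/k$, and $T^+$ contains color $j$ of the first $i^*$ choices.

If there is a further choice, the first $i^*+1$ choices have weight above $B'/k$ and gain at most $k+1$. By (G), after $i^*$ choices every unchosen element has gain below $1/n$ or density at most $2k(k+1)/B'$. The masses of the chosen elements exceed $1/n$ by at most $k$ in total. So a set of weight at most $B'$ has mass at most $2k(k+1)+k+1\le6k^2$. This is property 3, which is trivial if $B'=0$.

Sort $O^*$ by non-increasing weight and deal it cyclically into groups $P_1,\dots,P_k$. Each group has weight at least $B'/k$. By Lemma 3(d), some color $j$ has $f((O^*\setminus P_j)\cup T^+)\ge\mathrm{OPT}-2\varepsilon$. Let $O$ be $O^*\setminus(P_j\cup T^+)$ without its heavy elements of mass at most $\varepsilon^2$. Removing these costs at most $k\varepsilon^2=\varepsilon$. ∎

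Fix this pair, and replace $f$ by $f(\cdot\cup T^+)$ on $\mathcal N\setminus T^+$. Call $u$ *big* if $a_u>\varepsilon^2$ and *minor* otherwise, and write $O=O_{\rm big}\cup O_{\rm min}$ accordingly. Lemma 13 gives $w(O_{\rm min})\le B'$ and $a(O)\le7k^2$. Hence $|O_{\rm big}|\le7k^4$.

Let $\mathcal F$ consist of the sets that satisfy two conditions.

- Their big elements can be matched to distinct elements of $O_{\rm big}$ that are at least as heavy.
- Their minor elements weigh at most $w(O_{\rm min})$ after at most one of them is removed.

The algorithm does not know $\mathcal F$. The mass bounds of Definition 4 hold with $A=15k^4$.

### 4.2 Knapsack Split

**Lemma 14.** *For an input as in Definition 4, one can list $O_{\varepsilon,\beta}(1)$ outputs with $O_{\varepsilon,\beta}(n\log n)$ evaluations of $\varphi$. One of them satisfies (1) and has its union in $\mathcal F$, where the removed minor element is the one chosen last.*

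*Proof.* We choose big elements first and minor elements afterwards. Ties in weight are broken by a fixed order.

Enumerate multiples $v_1,\dots,v_A$ of $\varepsilon/A$ in $[0,\beta]$. At step $i$, if $v_i>0$, choose the lightest unchosen big element of gain at least $v_i$, if there is one. Let $o_1,o_2,\dots$ be the elements of $O_{\rm big}\cap(U\cup\mathcal N')$ in increasing order of weight. Consider the branch in which $v_i$ is the positive part of the gain of $o_i$ at step $i$, rounded down, and $v_i=0$ for the remaining indices.

By induction, the choice at step $i$ is $o_i$ or precedes it in the order. In particular, $o_i$ is still unchosen at step $i$. So the chosen elements can be matched as required, and their total gain is at least $\sum_i\bar g(o_i)-\varepsilon$.

Next run the greedy on the minor elements, with $\eta=\varepsilon/(\beta A)$ and no budget. Let $S$ be the shortest prefix of weight at least $w(O_{\rm min})$, or the whole sequence if there is none. Evaluate $\bar g$ after this prefix, and put $O'=O_{\rm min}\cap(U\cup\mathcal N')$.

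Each $u\in S\cap O'$ has gained at least $\bar g(u)$. Suppose that some $u\in O'\setminus S$ has $\bar g(u)\ge\eta/n$, and let $\rho$ be the largest value of $\bar g(u)/w(u)$ among such elements. Then $w(S\setminus O')\ge w(O'\setminus S)$, and by (G) each element of $S$ was chosen with density at least $(1-\eta)\rho$. Whether or not such a $u$ exists, $S$ gains at least $(1-\eta)\bar g(O')-\eta\ge\bar g(O')-2\varepsilon$. Together with the big elements it forms a set of $\mathcal F$, and this solution satisfies (1) by Lemma 6.

We do not know $S$, so we enumerate its gain, rounded down to a multiple of $\varepsilon$ in $[0,\beta A]$. We take the shortest prefix that reaches this gain. That prefix is contained in $S$ and loses at most a further $\varepsilon$. ∎

### 4.3 Rounding

**Lemma 15.** *Given a pair $(\mathbf y,\xi)$ from Theorem 5 whose sets are outputs of Lemma 14 that lie in $\mathcal F$ as stated there, one can list $O_\varepsilon(1)$ sets with $O_\varepsilon(n)$ queries. One of them has weight at most $w(O)$ and value at least $F(\mathbf y)-2\varepsilon^2$.*

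*Proof.* Remove the last minor element from each set in the combination, and thin $\mathbf y$ to the resulting vector. This loses at most $\varepsilon^2$. Now the minor elements satisfy $\sum_uw(u)y_u\le w(O_{\rm min})$. The probabilities of the big elements lie in the polytope of the transversal matroid defined by the matching condition.

The support contains $O_\varepsilon(1)$ big elements. Split them into singleton cells, which does not lower $F$. For a submodular function and a point of a matroid polytope, some independent set has value at least the multilinear extension at that point [20]. So some subset of these big elements has weight at most $w(O_{\rm big})$ and can be fixed without lowering $F$. We try all subsets.

For each subset, round the minor elements as in [9]. Split off elements one at a time until two fractional singletons $u,v$ are present. The function $F$ is convex along $\mathbf e_u/w(u)-\mathbf e_v/w(v)$. Move to the better endpoint, which preserves the fractional weight and makes $u$ or $v$ integral. At most two singleton cells are fractional at any time, so each step takes $O_\varepsilon(1)$ queries. At the end, discard the last fractional element, which loses at most $\varepsilon^2$. ∎

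### 4.4 Proof of the Main Result

*Proof of Theorem 2.* For each pair of Lemma 13, run Algorithm 3 on $f(\cdot\cup T^+)$, branching over the outputs of Lemma 14 at every call to Split. Abandon a branch if $f(T^+)>A$ or an output has mass above $A$. The iteration bounds in Section 3 use only these two bounds and not the target. So there are $O_\varepsilon(1)$ branches, each with $O_\varepsilon(n\log n)$ queries.

Apply the procedure of Lemma 15 to every listed vector, add $T^-$, and return the best feasible set found.

Consider the good pair of Lemma 13, for which $f(T^+)\le f(T^-)+\varepsilon\le2$. Follow the branch that takes the good output of Lemma 14 at every call. Along this branch the instance is prepared. Theorem 5 and Lemma 15 give a set $S$ with $w(S)\le w(O)$ and $f(S\cup T^+)\ge\frac{56}{121}\mathrm{OPT}-O(\varepsilon)$. By Lemma 13, $S\cup T^-$ is feasible and its value is smaller by at most $\varepsilon$. Rescaling $\varepsilon$ completes the proof. ∎

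## 5 Conclusion

Under a matroid or a knapsack constraint, $O_\varepsilon(n\log n)$ value queries suffice for a deterministic algorithm to come within $0.008$ of the best ratio possible with polynomially many queries.

The natural goal is the ratio $\chi-\varepsilon$ with the same number of queries, and we have not achieved it. In the proof of Theorem 9, a cell $C$ only ever contributes $\emptyset$, $C\cap O$ or $C$. The comparisons that define $\chi$ in [10] allow $C\cap O$ and $C\setminus O$ to vary independently. We do not know whether this extra freedom is needed. Any inequality of the form of Theorem 9 with a smaller $\Gamma$ would improve both of our theorems. It is also open whether the factor $\log n$ can be removed, and whether the dependence on $1/\varepsilon$ can be made polynomial.
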